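# Homological mirror symmetry with all higher products for complex tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the counts of holomorphic polygons bounded by transversal affine Lagrangians in a flat symplectic torus converge, in every dimension and at every volume. For Lagrangian multi-sections we construct, over $\mathbb C$, a cyclic $A_\infty$-isomorphism between these products and Polishchuk's Hodge-theoretic products on the mirror complex torus. We also give an exact formula for every Hodge-theoretic product as a Kudla–Millson theta integral.

## 1. Introduction

### 1.1. Previous results

Polishchuk [P1] defined an $A_\infty$-structure $m^H$ on the Ext groups of hermitian holomorphic bundles, by transferring the Dolbeault product to harmonic forms with the homotopy $\bar\partial^*\square^{-1}$. He proved that $m^H$ is cyclic for Serre duality, and conjectured that it is equivalent to Fukaya's structure $m^F$ on the mirror. He verified this for transversal **triple** products of **line bundles** on an **elliptic curve**. The best later results known to me are the following.

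* **Dimension one.** Polishchuk [P2] matched all transversal products by a cyclic homotopy. Non-transversal products are treated in [LP, Ka].
* **Higher dimension, over $\mathbb C$.** Fukaya [F1] constructed the mirror sheaves of affine Lagrangians and matched $m_2$ and triple Massey products. He also introduced multi-theta series as models for the higher products. The recent paper [ACHRW] identifies morphism spaces with Floer cohomology for general flat tori, and leaves the categorical equivalence as a conjecture.
* **Higher dimension, over a non-archimedean field.** There are $A_\infty$-level theorems of Kontsevich–Soibelman [KS], Abouzaid–Smith [AS] and Abouzaid [A]. In these the series are formal. Kontsevich and Soibelman point out that over $\mathbb C$ even their convergence is unknown.

We prove the transversal form of Polishchuk's conjecture for affine multi-sections over $\mathbb C$, for all products and in all dimensions.

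### 1.2. Setting

Every complex torus has the form $X=\mathbb C^g/(\mathbb Z^g+\tau\mathbb Z^g)$ with $\operatorname{Im}\tau$ invertible. Write $z=\xi+\tau x$ with $\xi,x\in\mathbb R^g$. The mirror is $M=\mathbb R^{2g}/\mathbb Z^{2g}$, with coordinates $(x,y)$ and complexified symplectic form
$$\Omega=d\lambda,\qquad \lambda=-2\pi i\,y^t\tau\,dx .$$
Put $p=2\pi(\operatorname{Im}\tau)^ty$, so that $\omega:=\operatorname{Re}\Omega=\sum dp_k\wedge dx_k$. Fix any constant $\omega$-compatible complex structure $J$.

A *brane* is a $g$-dimensional affine subtorus $L\subset M$, transverse to the fibres $x=\text{const}$, with $\Omega|_L=0$. It carries a local system $U$ whose monodromy eigenvalues have modulus one. We use the standard grading and the translation-invariant spin structure.

The mirror bundle $E_L$ has as its fibre at $(\xi,x)$ the space of families $f(y)\in U_{(x,y)}$, indexed by the $y\in\mathbb R^g$ with $(x,y)\in L$, such that
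$$f(y+l)=e^{-2\pi i\,l\cdot\xi}f(y)\qquad(l\in\mathbb Z^g).$$
Its holomorphic structure is the $(0,1)$-part of $\nabla^U+2\pi i\,y\cdot d\xi$. This equals $\bar\partial+\lambda^{0,1}$, and it is integrable because $\Omega|_L=0$. If $U$ is unitary, then $E_L$ is hermitian. Give $X$ the flat metric in which the forms $dx_k^{0,1}$ are orthonormal. For $g=1$ this includes the hermitian line bundles of [P1].

A sequence $L_0,\dots,L_n$ is *transversal* if its members are pairwise transversal. Disjoint pairs, such as the parallel circles of [P1], are allowed. A transversal sequence is *generic* if, for every subsequence, there are no holomorphic polygons of negative expected dimension (constant ones included), and those of expected dimension zero are regular. Both classes are closed under rotation and passage to subsequences. As in [KS, P2], $A_\infty$-structures and functors are defined on the stated class of sequences.

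The Floer space $CF(L_0,L_1)$ is the sum over $L_0\cap L_1$ of the spaces $\operatorname{Hom}(U_0,U_1)$, twisted by orientation lines. One has $m_1^F=0$, and
$$m_n^F=\sum_{u\text{ rigid}}\pm\, e^{-\int u^*\Omega}\operatorname{Hol}(\partial u).\tag{1.1}$$

### 1.3. Results

**Theorem A (convergence).** Almost all translates of the members of a sequence form a generic sequence. For every generic sequence $L_0,\dots,L_n$, the number of rigid holomorphic polygons of area at most $\rho$ is $O(\rho^{(n-1)g})$, and (1.1) converges absolutely. This holds for arbitrary affine Lagrangian subtori of any flat symplectic torus.

**Theorem B (mirror symmetry).** On generic sequences, $L\mapsto E_L$ extends to an $A_\infty$-functor over $\mathbb C$ from $(CF,m^F)$ to the Dolbeault dg category of $X$, which is a quasi-isomorphism on morphism spaces. For unitary local systems there is an $A_\infty$-isomorphism
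$$(CF,\,m^F)\;\cong\;(\operatorname{Ext},\,m^H)$$
that is cyclic with respect to the intersection pairing and Serre duality.

**Theorem C (exact formula).** For every transversal sequence of unitary branes and every $n\ge2$,
$$m_n^H=\sum_{\Lambda\bmod\mathbb Z^{2g}}e^{-S(\Lambda)}\Big(\int_{T\in T_n^\circ}\Theta\big(G_T,a(\Lambda)\big)\Big)\operatorname{Hol}.$$
Here $\Lambda$ runs over lifts of the sequence to $\mathbb R^{2g}$, and $T$ over metric trees. The form $G_T$ is an explicit Siegel majorant, and $\Theta$ is the normalised Kudla–Millson form. The notation is defined in §§2, 3 and 5.

To my knowledge, Theorems A and B are new for $g\ge2$, and Theorem C is new for every $g$. I make no claim about non-transversal pairs such as $(L,L)$, or about essential surjectivity.

### 1.4. Method and conventions

The key observation is that the least energy of a polygon with given conformal type, viewed as a function of the positions of its sides, is a Siegel majorant of the area form. The same holds for metric trees. Majorants form a contractible space, so we can interpolate between the two theories. O-minimality supplies uniform estimates.

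Several ingredients come from earlier work.

* The quadratic space of a Lagrangian polygon appears in [F1, T].
* Gradient trees and the fibrewise Fourier transform are used in [FO, KS]. An asymptotic relation between Hodge products and gradient trees is proved in [CLM].
* The Kudla–Millson form [KM] is a Mathai–Quillen form [MQ, Br]. It is integrated over polytopes in [FK].
* Integrating a family of $A_\infty$-structures is Fukaya's pseudo-isotopy argument [F2].

We use the Koszul rule for differential forms and graded orientation lines. Associahedra are oriented so that their boundary formula is the $A_\infty$-relation. The signs $\pm$ in $A_\infty$-identities are the universal ones. Constants $C,\epsilon>0$ may depend on $\tau$, $J$ and the finite sequence of branes, but never on the lifts.

## 2. Linear algebra

### 2.1. Majorants

Let $Q(v)=\frac12\langle v,v\rangle$ be a nondegenerate real quadratic form on $V$, of negative index $q$. An orthogonal splitting $V=P\oplus N$ into a positive and a negative subspace defines a *majorant*
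$$G(v)=Q(v_+)-Q(v_-).$$
The majorants form a contractible closed submanifold $D(V)$ of the space of quadratic forms. Write $\Pi_\pm$ for the two projections, and
$$|v_-|_G^2=-\langle v_-,v_-\rangle=G(v)-Q(v).$$
As matrices, $G^{-1}=Q^{-1}GQ^{-1}$, so $\|G^{-1}\|\le C\|G\|$.

We will recognise majorants by the following criterion.

$(*)$ *If $G$ is positive definite and $*$ is a $G$-isometric involution with $Q(v)=G(v,*v)$, then $G\in D(V)$, and $P,N$ are the $\pm1$-eigenspaces of $*$.*

Let $o(V)$ be the orientation line of $N\cong V/P$, placed in degree $q$. It does not depend on $G$, and $o(V'\oplus V'')=o(V')\otimes o(V'')$.

### 2.2. The quadratic space of a sequence

Fix a transversal sequence and lifts $\Lambda_i=\{p=p_i(x)\}$, where $p_i(x)=A_ix+\alpha_i$ and $A_i$ is symmetric. Let $\ell_i$ be the linear part of $\Lambda_i$. View $\lambda_i=\lambda|_{\Lambda_i}$ as a closed form on $\mathbb R^g$.

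Put $H_{ij}=A_j-A_i$, and call $(i,j)$ *degenerate* if $H_{ij}$ is singular. In that case $L_i\cap L_j=\emptyset$. We assume that consecutive pairs are nondegenerate, since otherwise there are no inputs. The sequence is *closed* if $n\ge2$ and $(0,n)$ is also nondegenerate.

For a nondegenerate pair, let $x_{ij}$ be the $x$-coordinate of $\Lambda_i\cap\Lambda_j$. Define a complex quadratic polynomial $h_{ij}$ by $dh_{ij}=\lambda_j-\lambda_i$ and $h_{ij}(x_{ij})=0$. Let $V_{ij}$ be $\mathbb R^g$ with the form $\frac12v\cdot H_{ij}v$, and let $o_{ij}=o(V_{ij})$. Put
$$\hat V=V_{01}\oplus\dots\oplus V_{n-1,n},\qquad \hat a(x)=(x-x_{01},\dots,x-x_{n-1,n}),\qquad e_k=\partial\hat a/\partial x_k .$$
Then $Q(\hat a(x))=\operatorname{Re}\sum_i h_{i-1,i}(x)$.

For a closed sequence, the diagonal of $\hat V$ is a copy of $V_{0n}$. Let $V$ be its orthogonal complement, and let $a=\hat a(x_{0n})\in V$. Then
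$$\hat V=V\oplus V_{0n},\qquad \hat a(x)=(a,\,x-x_{0n}),\qquad \sum_ih_{i-1,i}=S+h_{0n},\tag{2.1}$$
where $S$ is a constant with $\operatorname{Re}S=Q(a)$. By Stokes, $S=\int u^*\Omega$ for every polygon $u$ with successive sides on $\Lambda_0,\dots,\Lambda_n$. As the $\alpha_i$ vary, $a$ identifies $V$ linearly with the space of configurations of planes parallel to the $\ell_i$, modulo translations.

Let $(i,j)$ be nondegenerate with $j\ge i+2$. Use a double prime for the subsequence $(i,\dots,j)$, and a prime for $(0,\dots,i,j,\dots,n)$. Applying (2.1) to the first of these gives
$$\hat V=\hat V'\oplus V'',\quad \hat a=(\hat a',a''),\qquad V=V'\oplus V'',\quad a=(a',a''),\quad S=S'+S''.\tag{2.2}$$
The last three identities concern closed sequences and $(i,j)\ne(0,n)$. These isometries send a configuration to its subconfigurations, so they are associative.

For degenerate $c=(i,j)$ and $v\in\hat V$, let $d_c(v)$ be the length of the projection of $\sum_{i<k\le j}H_{k-1,k}v_k$ to $\ker H_{ij}$. For $v=\hat a(x)$ this equals $\min|p_j-p_i|$. Since $L_i$ and $L_j$ are disjoint and compact,
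$$d_c(\hat a(x))\ge\delta>0\quad\text{for all lifts, all }x\text{ and all degenerate }c.\tag{2.3}$$

We regard an element of $CF(L_0,L_1)$ as a $\mathbb Z^{2g}$-invariant family, indexed by pairs of lifts, of flat sections of $o_{01}\otimes\operatorname{Hom}(U_0,U_1)$ over $\mathbb R^g$. The operation $\operatorname{Hol}$ composes the Hom factors. By our assumption on monodromy, its norm at $x$ is bounded by a polynomial in $|\hat a(x)|$.

Modulo $\mathbb Z^{2g}$ there are finitely many pairs $(\Lambda_0,\Lambda_n)$. If $|a|\le\rho$, each other lift passes within $O(\rho)$ of their intersection point. Hence
$$\#\{\Lambda\bmod\mathbb Z^{2g}:|a|\le\rho\}=O(\rho^{(n-1)g}).\tag{2.4}$$

### 2.3. Orientations and rotation

Equation (2.1) gives an isomorphism, compatible with (2.2),
$$o_{01}\otimes\dots\otimes o_{n-1,n}=o(\hat V)\cong o(V)\otimes o_{0n}.\tag{2.5}$$
The intersection pairing on $CF$ is given by the trace and by $o_{01}\otimes o_{10}\cong\operatorname{or}(\mathbb R^g)$. The latter comes from the splitting of $\mathbb R^g$ into the negative eigenspaces of $H_{01}$ and $H_{10}$.

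These data are invariant under rotation of a closed sequence. To see this, put $Z=\hat V\oplus V_{n0}$. Its diagonal $\Delta$ is isotropic, and $V=\Delta^\perp/\Delta$. The vector $a$ is the class of $-(x_{01},\dots,x_{n0})$, and $S=h_{01}+\dots+h_{n0}$.

The preimage in $\Delta^\perp$ of a maximal negative subspace of $V$ is complementary to every maximal positive subspace of $Z$. This gives a rotation-invariant isomorphism $o(Z)\cong o(V)\otimes\operatorname{or}(\mathbb R^g)$. Writing $Z=V\oplus V_{0n}\oplus V_{n0}$ shows that it is (2.5) followed by the pairing.

## 3. Energy is a majorant

"Definable" means definable in the o-minimal structure $\mathbb R_{\mathrm{an,exp}}$, which is generated by restricted analytic functions and $\exp$. We use three facts.

* Definable maps are piecewise $C^1$ [DM].
* In a definable family of sets, the number of connected components is bounded [DM].
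* For a continuous definable map on a compact definable set, there is a definable triangulation, compatible with finitely many given definable subsets, for which the map is $C^2$ on each closed simplex [Pa]. Hence Stokes' formula holds for such maps.

### 3.1. Moduli spaces

A *chord* is a pair $c=(i,j)$ of cyclically non-adjacent indices in $\{0,\dots,n\}$.

Let $T_n$ be the space of planar trees with $n$ leaves, one root, and internal edge lengths in $[0,\infty]$. The complementary regions are labelled $0,\dots,n$, so internal edges are labelled by chords. Thus $T_n$ consists of the tuples of lengths $(t_c)$ with non-crossing support. It is an associahedron of dimension $n-2$.

Let $\hat T_n=[0,\infty]\times T_n$, where the new coordinate $t=t_{0n}$ is the length of the root edge. Let $\hat T_1$ be a point, representing a half-line. The boundary of $\hat T_n$ consists of two kinds of faces:

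* $\hat T_k\times\hat T_{n-k}$, where $t=0$;
* $\hat T_{n-l+1}\times T_l$ with $2\le l\le n$, where an internal edge or the root edge is infinite.

These are the terms of the equation for an $A_\infty$-morphism into a dg category, and we orient $\hat T_n$ accordingly.

Let $K_n$ be the associahedron of stable discs with $n+1$ boundary punctures. We use its dihedral cross-ratios $\chi_c\in[0,1]$ [B, §2]. They satisfy
$$\chi_c+\prod_{c'\text{ crosses }c}\chi_{c'}=1 .$$
The facet $\chi_c=0$ is a product of two associahedra, and on it the non-crossing $\chi_{c'}$ are the cross-ratios of the factors. At a vertex, the vanishing $\chi_c$ are local coordinates.

Crossing chords satisfy $\chi_c+\chi_{c'}\ge1$. Therefore
$$t_c=\max(0,-\log 2\chi_c)$$
defines a continuous definable map $\operatorname{trop}:K_n\to T_n$, compatible with faces and rotations. It preserves boundaries and is a homeomorphism over a neighbourhood of a vertex, so it has degree one.

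A superscript $\circ$ denotes the open subset where $t_c<\infty$ for all degenerate $c$. For $\hat T_n$, the root edge is included among the $c$.

Call a family of majorants $G_r$ on one of these open sets *tame* if it is continuous, definable, and satisfies
$$\|G_r\|\le C\Big(1+\sum_{c\text{ degenerate}}t_c\Big),\qquad t_c\,d_c(v)^2\le C\,G_r(v)\quad(c\text{ degenerate}).\tag{3.1}$$

**Lemma 1.** For a tame family, and for $v=a$ or $v=\hat a(x)$,
$$|v|+\|G_r\|+\sum_{c\text{ degenerate}}t_c\le C(1+G_r(v)).$$

*Proof.* The last two terms are bounded using (2.3) and (3.1). For the first, $|v|^2\le C\|G_r^{-1}\|G_r(v)\le C\|G_r\|G_r(v)$. ∎

We will use the following elementary minimum, taken over functions on $[0,R]$ with end values $w_0,w_1$:
$$\min\frac12\int_0^R(\dot w^2+\mu^2w^2)=\frac{|\mu|}2\cdot\frac{(1+z^2)(w_0^2+w_1^2)-4zw_0w_1}{1-z^2},\qquad z=e^{-|\mu|R}.\tag{3.2}$$
For $\mu=0$ the value is $(w_0-w_1)^2/2R$. For $\mu\neq0$, setting $z=0$ gives the sum of the minima on two half-lines.

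### 3.2. Trees

Let $T\in\hat T_n$ have finite edge lengths. Its leaves are half-lines, and we orient all edges towards the root. For a continuous map $\gamma:T\to\mathbb R^g$, put $f=p_j(\gamma)-p_i(\gamma)$ on the edge between regions $i<j$. Define
$$G_T(\hat a(x))=\min_{\gamma(\mathrm{root})=x}\ \frac12\int_T\big(|\dot\gamma|^2+|f|^2\big).$$
As the $\alpha_i$ and $x$ vary, this defines a quadratic form on $\hat V$. For a closed sequence and $T\in T_n$, make the root edge a half-line and drop the constraint. This defines a form $G_T$ on $V$.

**Proposition 2.** These forms are majorants. They extend to tame families on $\hat T_n^\circ$ and $T_n^\circ$, which split as orthogonal sums on the faces. The family on $T_n^\circ$ is rotation-invariant. As the root length $t$ varies, the positive subspace satisfies
$$P_t=e^{t\mathcal A}P_0,\qquad \mathcal Av=\sum_k\langle e_k,v\rangle e_k.\tag{3.3}$$

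*Proof.* The minimiser exists and is unique. With $\nu=\dot\gamma$, it satisfies
$$\dot f=H_{ij}\nu,\qquad \dot\nu=H_{ij}f$$
on each edge. Both $\nu$ and $f$ are square-integrable. Both are also balanced: at each vertex, the incoming values add up to the outgoing value.

Conversely, take a pair $(\nu,f)$ with these properties and integrate $\nu$ to a map $\gamma$. Then $f-H_{ij}\gamma$ is constant on each edge and balanced, so it has the form $\alpha_j-\alpha_i$. Thus $\gamma$ is the minimiser for a configuration that is unique up to translation. The space of such pairs is therefore $\hat V$, or $V$ in the closed case.

The involution $*(\nu,f)=(f,\nu)$ preserves this space and the energy. Integrating $d\operatorname{Re}h_{k-1,k}(\gamma)$ from the $k$-th leaf to the root, and summing over $k$, gives $Q=\int_T\nu\cdot f$. So $(*)$ applies, and $P$ consists of the solutions of $\dot\gamma=f$. On the root edge this equation reads $\frac d{dt}\hat a(\gamma)=\mathcal A\,\hat a(\gamma)$, which proves (3.3).

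Now diagonalise $H_{ij}$ on each edge. As a function of the vertex positions, the energy is a sum of terms (3.2), plus $\frac12t_cd_c^2$ for each degenerate edge. This proves definability and the second inequality in (3.1). Placing all vertices at $x$, or at $x_{0n}$ in the closed case, proves the first.

This function of the vertex positions is coercive, locally uniformly in $T$. When a length tends to zero, the corresponding term forces $w_0=w_1$ and then tends to zero. When a nondegenerate length tends to infinity, $z\to0$. This gives continuity and the splitting on faces. In the closed case the energy does not refer to the root, which gives rotation invariance. ∎

### 3.3. Polygons

Take a closed sequence and an interior point $r\in K_n$. Using the metric $\omega(\cdot,J\cdot)$, define
$$G_r^J(a)=\min_u\ \frac12\int|du|^2 .$$
The minimum is over maps from the punctured disc $r$ to $\mathbb R^{2g}$ that send the $i$-th boundary arc to $\Lambda_i$.

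**Proposition 3.**

1. $G_r^J$ is a majorant. A holomorphic polygon with domain $r$ exists exactly when $a\in P_r$, and it is then unique.
2. At fixed $r$, the linear Cauchy–Riemann operator is injective with cokernel $N_r$. A polygon is regular exactly when the section $r\mapsto a_-\in N_r$ vanishes transversally there.
3. $G^J$ is analytic in the interior. It extends to a tame, rotation-invariant family on $K_n^\circ$, which splits as an orthogonal sum on the faces.

*Proof.* (1) Adjacent planes are transversal, so the Poincaré inequality holds on each strip-like end. Hence there is a unique minimiser. It is harmonic, smooth up to the open boundary arcs, and converges exponentially at the punctures.

Its differential lies in the space $\mathcal H$ of closed and coclosed $\mathbb R^{2g}$-valued $L^2$ one-forms $\eta$ satisfying, on the $i$-th arc,
$$\eta(\text{tangent})\in\ell_i,\qquad \eta(\text{normal})\in\ell_i^\perp=J\ell_i .$$
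Conversely, a primitive of any $\eta\in\mathcal H$ has its boundary on planes parallel to the $\ell_i$ and satisfies the Euler–Lagrange conditions. So $\mathcal H\cong V$.

Let $j$ be the complex structure of the disc, and put $*\eta=-J\eta j$. This isometric involution exchanges "closed" with "coclosed" and exchanges the two boundary conditions. It therefore preserves $\mathcal H$. Moreover,
$$\frac12\int(du,*du)=\int u^*\omega=Q(a).$$
Now $(*)$ applies, and $*du=du$ is the Cauchy–Riemann equation.

(2) We have $\bar\partial u=\frac12(1-*)du$. A solution with linear boundary conditions has zero area, so it vanishes. An element $\eta$ of the cokernel satisfies $*\eta=-\eta$ and is orthogonal to the differentials of all variations. It is therefore coclosed and satisfies the normal boundary condition. Applying $*$ gives the other two conditions, so $\eta\in N_r$. The converse is clear. The projection of $\bar\partial u$ to this cokernel is $a_-$, which gives the regularity criterion.

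(3) Fix $r_0\in K_n$ and take an analytic plumbing chart at $r_0$. Its coordinates are the positions $m$ of the special points on the components, and one parameter $\varepsilon_c=e^{-\pi R_c}$ for each node. The ratio $\chi_c/\varepsilon_c$ is bounded above and below.

The surface is a union of compact pieces $\Sigma_\nu$, necks $[0,R_c]\times[0,1]$, and half-infinite strips. Move the special points by diffeomorphisms that depend affinely on $m$ and are translations near those points. Then the $\Sigma_\nu$ become fixed surfaces whose Dirichlet forms depend analytically on $m$.

We first minimise over the strips. On a strip with boundary on $\Lambda_i,\Lambda_j$, write $u=\gamma+w$. Here $\gamma:[0,1]\to\mathbb R^{2g}$ is a shortest segment from $\Lambda_i$ to $\Lambda_j$, chosen linearly in $\alpha$. Since $\gamma'$ is orthogonal to both planes, the energy is $\frac12R_c|\gamma'|^2$ plus the energy of $w$.

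Expand $w$ in eigenfunctions of the self-adjoint operator $B=J\,d/dt$ on $[0,1]$, with boundary conditions $\ell_i,\ell_j$. The spectrum is a finite union of cosets of $\pi\mathbb Z$, and the kernel is $\ell_i\cap\ell_j$. Each mode contributes (3.2). For a nonzero mode,
$$z=\varepsilon_c^{\theta}\,\varepsilon_c^{k},$$
where $k\ge0$ is an integer and $\theta$ lies in a fixed finite subset of $(0,1]$. By the trace inequality, $\sum_\mu(1+|\mu|)w_{0,\mu}^2$ is bounded by a constant times the squared $H^1$-norm of $w$ on the adjacent collar. The same holds at the other end.

What remains is a bounded quadratic form on the fixed Hilbert space of tuples $(\alpha,(u_\nu))$, where $u_\nu\in H^1(\Sigma_\nu)$ satisfies the boundary conditions. Set aside the terms $\frac12R_c|\gamma'|^2$, which involve only $\alpha$ and occur only for degenerate nodes. By (3.2), the rest is analytic in operator norm in finitely many variables, treated as independent:
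$$m,\qquad\varepsilon_c,\qquad\varepsilon_c^\theta,\qquad\text{and }1/R_c\text{ for degenerate }c.$$
This analyticity holds in a full neighbourhood of the values of these variables at $r_0$.

Fix $\alpha$ and the mean values $b_\nu$ of the $u_\nu$. By the Poincaré inequality, the form is uniformly coercive in the remaining directions. The constrained minimum is therefore a Schur complement: a quadratic form in $(\alpha,b)$ with analytic coefficients. Adding back the terms set aside, and minimising over $b$, gives a definable function. Finitely many charts cover $K_n$, so $G^J$ is definable. Taking $b=0$ gives the first inequality in (3.1).

Suppose that no node of $r_0$ is degenerate. Then at $\alpha=0$ the form is positive definite in $b$. Indeed, a piece of zero energy is a constant lying in two transversal linear subspaces, and so is zero. Thus the full minimum is analytic in the listed variables. This gives analyticity in the interior and continuity on $K_n^\circ$. Setting $\varepsilon_c=0$ replaces a neck by two half-strips, which gives the splitting. Rotation invariance is clear.

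Finally, let $c=(i,j)$ be degenerate. For a suitable unit vector $b\in\ker H_{ij}$, the linear function $b\cdot(p-A_ix)$ is constant on $\Lambda_i$ and on $\Lambda_j$, with values differing by $d_c(a)$. The Dirichlet integral of its composite with $u$ is at least $d_c(a)^2R(\chi_c)$, where $R$ is the modulus of the quadrilateral formed by the two arcs. The function $R$ is positive and continuous, and $\pi R(\chi)\sim-\log\chi$ as $\chi\to0$. This proves the second inequality in (3.1). ∎

### 3.4. Floer signs

Polygons have expected dimension $n-2-q$, where $q$ is the negative index of $V$. In the usual convention [S, §§11–12], the sign of a rigid polygon comes from two isomorphisms. One is the derivative $T_rK_n\to N_r$. The other has the shape of (2.5) and is defined by gluing determinant lines. We check that it equals (2.5).

Linear gluing identifies cokernels by cutting off and projecting. Cut off primitives of $v'\in N_{r'}$ and $v''\in N_{r''}$ near the node, and glue them. The resulting map has boundary data $(v',v'')$, so its differential projects to $\Pi_-(v',v'')\in N_r$. Thus gluing agrees with $o(V)=o(V')\otimes o(V'')$.

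Now put the vertical plane over $x$ in front of the sequence. Proposition 3 still applies, since all the planes are graphs in other linear Darboux coordinates. The quadratic space of the enlarged sequence is $\hat V$. The orientation lines of the pairs (vertical plane, $\Lambda_i$) are simultaneously trivialised, because Lagrangian graphs form a contractible set.

For $n=1$ this identifies Floer's orientation line with $o_{01}$. For general $n$, associativity of gluing, applied to $\hat V=\bigoplus V_{i-1,i}=V\oplus V_{0n}$, gives (2.5).

## 4. Proof of Theorem A

Apply Sard's theorem to the projection
$$\{(r,v):r\in\operatorname{int}K_n,\ v\in P_r\}\to V.$$
A vector $a$ is a regular value exactly when the section $a_-$ is transverse to zero. For each subsequence and each choice of lifts, $a$ is a surjective affine function of the translations. There are countably many such choices. Also, degenerate pairs are disjoint for almost all translations. So almost all translates are generic.

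The sets $\{r\in\operatorname{int}K_n:a\in P_r\}$ form a definable family in $a$. Hence each choice of lifts bounds at most $C$ rigid polygons. If it bounds one, Lemma 1 gives
$$\text{area}=Q(a)=G_r^J(a)\ge\epsilon|a|-C .$$
The growth estimate now follows from (2.4). Holonomy grows polynomially in $|a|$, so (1.1) converges absolutely.

On a general flat torus, choose real linear Darboux coordinates in which the given Lagrangians are graphs. The lattice entered only through (2.3), (2.4) and the holonomy bound, and these remain valid. ∎

## 5. The Thom form

On $D(V)$ put $\beta=\Pi_-(d\Pi_-)\Pi_+$, a one-form with values in $\operatorname{Hom}(P,N)$. For the projected connection on the bundle $N$, we have $\nabla v_-=\Pi_-dv+\beta v_+$. In orthonormal frames the curvature is $-\beta\wedge\beta^t$.

Pull back the Mathai–Quillen Thom form of $N$ by $(G,v)\mapsto v_-$. The result is the following closed $q$-form on $D(V)\times V$:
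$$\Theta=\pi^{-q/2}e^{-|v_-|_G^2}\ \mathbb E_\zeta\bigwedge_{\mu=1}^q\big(\Pi_-dv+\beta(v_++i\zeta)\big)_\mu .\tag{5.1}$$
Here the components are taken in an oriented orthonormal frame of $N$, and $\zeta$ is a centred Gaussian vector in $P$ with covariance $\frac12$. Wick's formula turns (5.1) into the usual sum of Pfaffians of half the curvature [MQ].

We regard $\Theta$ as a map from $o(V)$ to forms. Formula (5.1) shows two things.

* On $D(V')\times D(V'')\subset D(V'\oplus V'')$, we have $\Theta=\Theta'\wedge\Theta''$.
* The coefficients of $\Theta$, and their derivatives in $v$, are bounded by $e^{-|v_-|_G^2}$ times polynomials in $\|G\|$ and $|v|$.

The restriction of $\varphi=e^{-Q}\Theta$ to $D(V)\times\{v\}$ is the Kudla–Millson form, up to normalisation [Br].

**Lemma 4.** For $e\in V$, let $X_e$ be the vector field on $D(V)$ with $\beta(X_e)=e_-\langle e_+,\cdot\rangle$. Then
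$$2\,\iota_{X_e}\varphi=\big(\langle e,v\rangle-\partial_e\big)\iota_e\varphi .$$

*Proof.* In (5.1), contracting with $X_e$ amounts to contracting with $e$ and inserting $\langle e_+,v_++i\zeta\rangle$ under the expectation. Gaussian integration by parts gives
$$\iota_{X_e}\Theta=\big(\langle e_+,v\rangle-\tfrac12\partial_{e_+}\big)\iota_e\Theta .$$
The coefficients of $\Theta$ depend on $v_-$ only through $e^{\langle v_-,v_-\rangle}$. So they are killed by $\langle e_-,v\rangle-\frac12\partial_{e_-}$, and we may replace $e_+$ by $e$. Multiplying by $e^{-Q}$ gives the claim. ∎

**Lemma 5.** Let $\psi_b:Y_b\to\mathbb R^m$ be a definable family of maps with $\dim Y_b\le k$. There is a constant $C$ such that, for every $b$ and every $k$-form $\phi$ with continuous coefficients along the image,
$$\int_{Y_b}|\psi_b^*\phi|\le C\sup_{z\in\psi_b(Y_b)}(1+|z|)^{k+1}|\phi(z)| .$$

*Proof.* Compose $\psi_b$ with a coordinate projection to $\mathbb R^k$. The number of isolated points in a fibre is bounded, uniformly in $b$ and in the fibre. Apply the area formula to each coordinate component of $\phi$, and use $\int_{\mathbb R^k}(1+|z|)^{-k-1}dz<\infty$. ∎

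## 6. From trees to polygons

On $K_n^\circ$ put $G^0_r=G_{\operatorname{trop}(r)}$ and $G^1_r=G_r^J$. Join them by the geodesic
$$G^\sigma=G^0\big((G^0)^{-1}G^1\big)^\sigma\in D(V),\qquad0\le\sigma\le1 .$$
This construction is continuous and definable, and it commutes with isometries and orthogonal sums. Simultaneous diagonalisation gives $G^\sigma\le(1-\sigma)G^0+\sigma G^1$, and the same inequality for the inverses. The second condition in (3.1) is an upper bound for $G^{-1}$ on finitely many covectors. So the $G^\sigma$ are uniformly tame.

For $\sigma\ge1$ put $G^\sigma=G^1$. With $s=\max(1,\sigma)$, define
$$\psi_a:[0,\infty)\times K_n^\circ\to D(V)\times V,\qquad(\sigma,r)\mapsto(G_r^\sigma,\ s\,a_-),$$
and
$$\mathcal E=Q(a)+s^2|a_-|_G^2=G_r^\sigma(a)+(s^2-1)|a_-|_G^2 .$$

**Lemma 6.** Let $Y$ range over a definable family of subsets of $[0,\infty)\times K_n^\circ$ of dimension at most $q$. Then
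$$|e^{-S}|\int_Y|\psi_a^*\Theta|\le C\exp\big(-\tfrac12\inf_Y\mathcal E\big)\le C e^{-\epsilon|a|}.$$

*Proof.* We have $G_r^\sigma(a)\le\mathcal E$ and $s^2|a_-|_G^2=\mathcal E-Q(a)\le2\mathcal E$. By Lemma 1, it follows that $|\psi_a|\le C(1+\mathcal E)$. On the image of $\psi_a$, the coefficients of $e^{-Q(a)}\Theta$ are thus at most $C(1+\mathcal E)^Ce^{-\mathcal E}$. Lemma 5 gives the first inequality, and Lemma 1 gives the second. ∎

In particular, **Stokes' formula holds with no contribution from degenerate faces.** Indeed, truncate by requiring $t_c\le\rho$ for all degenerate $c$. On the new boundary, Lemma 1 gives $\mathcal E\ge\epsilon\rho-C$. So its contribution tends to zero as $\rho\to\infty$.

By (2.5), the expression $\Phi_\Lambda=e^{-S}\psi_a^*\Theta\otimes\operatorname{Hol}$ is a closed form with values in $n$-linear operations on $CF$. For $n\ge2$, define operations of degrees $2-n$ and $1-n$ by
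$$m_n^\sigma+d\sigma\,\mathfrak h_n^\sigma=\sum_{\Lambda\bmod\mathbb Z^{2g}}\int_{K_n^\circ}\Phi_\Lambda .$$
Put $m_1^\sigma=\mathfrak h_1^\sigma=0$. By Lemma 6 and (2.4), the series for $m_n^\sigma$ converges absolutely and uniformly in $\sigma$. Taking $Y=[0,\infty)\times K_n^\circ$ also gives
$$\int_0^\infty\|\mathfrak h_n^\sigma\|\,d\sigma<\infty .\tag{6.1}$$
Since $\operatorname{trop}$ has degree one, $m_n^0$ is the right-hand side of Theorem C.

**Proposition 7.** Each $m^\sigma$ is a cyclic $A_\infty$-structure on transversal sequences. On generic sequences, $m^\sigma\to m^F$ as $\sigma\to\infty$, and there is a cyclic $A_\infty$-isomorphism $\Psi:(CF,m^0)\to(CF,m^F)$ with $\Psi_1=\mathrm{id}$.

*Proof.* **Relations.** On the facet of a nondegenerate chord $(i,j)$, the form $\Phi_\Lambda$ is the composite of $\Phi_{\Lambda'}$ and $\Phi_{\Lambda''}$. This follows from (2.2), the splitting of $G^\sigma$, and the multiplicativity of $\Theta$. Classes of lifts $\Lambda$ correspond bijectively to pairs of classes $\Lambda',\Lambda''$ with the same corner in $L_i\cap L_j$. For a degenerate chord there is no boundary term, and $CF(L_i,L_j)=0$.

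Regard $m^\sigma$ and $\mathfrak h^\sigma$ as coderivations of the bar construction. Apply Stokes' formula on $\{\sigma\}\times K_n^\circ$ and on $[\sigma_0,\sigma_1]\times K_n^\circ$. After fixing the overall sign of $\mathfrak h$, we obtain
$$(m^\sigma)^2=0,\qquad m^{\sigma_1}-m^{\sigma_0}=\int_{\sigma_0}^{\sigma_1}[\mathfrak h^\sigma,m^\sigma]\,d\sigma .$$

**Integration.** Solve $\partial_\sigma\Psi^\sigma=\mathfrak h^\sigma\Psi^\sigma$ with $\Psi^0=\mathrm{id}$. Since $\mathfrak h$ lowers word length, the solution on each word is a finite sum of iterated integrals. It is a coalgebra automorphism with linear part the identity.

The difference $m^\sigma\Psi^\sigma-\Psi^\sigma m^0$ solves the same linear equation with initial value zero, so it vanishes. By (6.1), the limit $\Psi=\lim_{\sigma\to\infty}\Psi^\sigma$ exists.

**Cyclicity.** By §2.3 and Propositions 2 and 3, pairing $\Phi_\Lambda$ with a last input gives a rotation-invariant form. Rotation acts on the orientation of $K_n$ by $(-1)^n$. Hence $m^\sigma$ and $d\sigma\,\mathfrak h^\sigma$ satisfy the cyclic identity of [P1].

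Equivalently, let $\mathsf b$ be the functional on the bar construction given by the pairing on words of length two. Then $\mathsf b\,m^\sigma=\mathsf b\,\mathfrak h^\sigma=0$. Thus $\mathsf b\,\Psi=\mathsf b$, which is the definition of a cyclic morphism [P2, §1.3].

**The limit.** Fix lifts of a generic sequence with $q=n-2$, and consider the zeros of $a_-$ for the family $G^J$. They form a compact set, because $|a_-|_G^2=G_r^J(a)-Q(a)$ is proper on $K_n^\circ$ by Lemma 1.

There is no zero on the boundary. Such a zero would give $k\ge2$ holomorphic polygons whose expected dimensions add up to $1-k<0$, contrary to genericity. So the zeros are interior, transversal and finite in number.

Outside small balls around the zeros, $|a_-|_G$ is bounded below. Lemma 6 shows that the integral over that region tends to zero as $s\to\infty$. In each ball, rescale the coordinate by $s$. By (5.1), the integral tends to a normalised Gaussian integral times the sign of $T_rK_n\to N_r$. By §3.4, this is the Floer sign. Dominated convergence in $\Lambda$ gives $m^\sigma\to m^F$. ∎

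## 7. The Dolbeault side

### 7.1. Fourier transform

A *kernel* from $L_0$ to $L_1$ is a $\mathbb Z^{2g}$-invariant family of smooth forms $\kappa_{\Lambda_0\Lambda_1}$ on $\mathbb R^g$, with values in $\operatorname{Hom}(U_0,U_1)$. We require all derivatives to decay uniformly faster than any power of $|y_1(x)-y_0(x)|$, where $\Lambda_i$ is the graph of $y_i(x)$.

A kernel acts on $E_{L_0}$ by $(\kappa f)(y_1)=\sum_{y_0}\kappa(y_0,y_1)f(y_0)$. The matrix entries of this operator are Fourier series in $\xi$, with coefficients $\kappa(y_0+l,y_1)$. After identifying $dx_k$ with $dx_k^{0,1}$, Fourier expansion therefore identifies kernels with $\Omega^{0,*}(X,\operatorname{Hom}(E_{L_0},E_{L_1}))$. Under this identification,
$$\bar\partial=d+(\lambda_1-\lambda_0)\wedge,\qquad(\kappa\kappa')_{\Lambda_0\Lambda_2}=\sum_{\Lambda_1}\kappa_{\Lambda_0\Lambda_1}\wedge\kappa'_{\Lambda_1\Lambda_2}.$$

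Let $h$ be any primitive of $\lambda_1-\lambda_0$. Removing the phase $e^{-i\operatorname{Im}h}$ turns $\bar\partial$ into the Witten differential $d+d\operatorname{Re}h\,\wedge$. In the unitary case, Parseval's identity shows that it also turns $\bar\partial^*$ into
$$\sum_k(\partial_k\operatorname{Re}h-\partial_k)\,\iota_{\partial_k}.\tag{7.1}$$

For a nondegenerate pair, define
$$F_1=e^{-h_{01}(x)}\,\Theta\big(\tfrac12|H_{01}|,\ x-x_{01}\big)\otimes\mathrm{id}.$$
The form $\frac12|H_{01}|$ is the majorant attached to $\hat T_1$. For a disjoint pair, put $F_1=0$.

**Lemma 8.** The map $F_1$ is a quasi-isomorphism from $CF(L_0,L_1)$ to the Dolbeault complex. It takes the intersection pairing to the Serre pairing. In the unitary case its image is the space of harmonic forms.

*Proof.* Suppose first that $H_{01}$ is invertible. The complex is then a sum, over $L_0\cap L_1$, of complexes of Schwartz forms on $\mathbb R^g$. Passing to flat frames preserves the Schwartz condition, because holonomy grows polynomially.

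After diagonalising $H_{01}$, the Witten Laplacian is a sum of harmonic oscillators. Its Green operator preserves Schwartz forms. Its kernel is spanned by $e^{-v\cdot|H_{01}|v/2}$ times the volume form of the negative eigenspace, where $v=x-x_{01}$. This is the form defining $F_1$.

Since $h_{01}+h_{10}=0$, the Serre pairing for $dz_1\wedge\dots\wedge dz_g$ unfolds to the integrals $\int_{\mathbb R^g}\Theta_{V_{01}}\wedge\Theta_{V_{10}}$, multiplied by traces. These integrals equal $1$ in the orientation of §2.3.

Now suppose that the pair is disjoint. For each pair of lifts, let $b$ be the shortest vector in $\ker H_{01}$ with $\operatorname{Re}(\lambda_1-\lambda_0)(b)=1$. By (2.3), $|b|\le1/\delta$. The closed form $\lambda_1-\lambda_0$ is invariant under translation along $b$, so $\mu=(\lambda_1-\lambda_0)(b)$ is constant. Then $[\bar\partial,\iota_b]=\partial_b+\mu$ has the inverse
$$\kappa\mapsto\int_0^\infty e^{-\mu t}\kappa(x-tb)\,dt .$$
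This inverse preserves kernels, because $y_1-y_0$ is constant along $b$ and holonomy grows polynomially. So the complex is acyclic. ∎

### 7.2. The functor

Define
$$\hat\psi:\hat T_n^\circ\times\mathbb R^g\to D(\hat V)\times\hat V,\qquad(T,x)\mapsto(G_T,\hat a(x)),$$
and
$$(F_n)_{\Lambda_0\Lambda_n}=\sum_{\Lambda_1,\dots,\Lambda_{n-1}}e^{-\sum_ih_{i-1,i}(x)}\Big(\int_{\hat T_n^\circ}\hat\psi^*\Theta\Big)\otimes\operatorname{Hol}.\tag{7.2}$$
The pair $(0,n)$ is allowed to be degenerate. For $n=1$ this is the map $F_1$ above.

**Proposition 9.** The maps $F_n$ form an $A_\infty$-functor from $(CF,m^0)$ to the Dolbeault dg category. In the unitary case, $F_n$ takes values in $\operatorname{im}\bar\partial^*$ for $n\ge2$.

*Proof.* **Convergence.** The coefficients of $\varphi=e^{-Q}\Theta$ and their $v$-derivatives are bounded by polynomials times $e^{-G(v)}$. Apply Lemma 5 to $T\mapsto G_T$, and then Lemma 1. This shows that each summand of (7.2), and each of its $x$-derivatives, is $O(e^{-\epsilon|\hat a(x)|})$. The phase and the holonomy contribute only polynomial factors. Since $|\hat a(x)|$ is comparable to $\sum_i|y_i(x)-y_{i-1}(x)|$, the sum converges to a kernel.

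**The functor equation.** The form $\hat\psi^*\Theta$ is closed, and the exponential factor in (7.2) intertwines $d$ with $\bar\partial$. Apply Stokes' formula along $\hat T_n^\circ$. Degenerate faces contribute nothing, by the same truncation as in §6. On the remaining faces, $G_T$ splits and $\Theta$ factorises. Hence
$$\bar\partial F_n\ \pm\ F_1m_n^0+\sum_{2\le k<n}\pm F_k(\dots,m^0_{n-k+1},\dots)=\sum_{k=1}^{n-1}\pm F_k\,F_{n-k}.\tag{7.3}$$
This is the $A_\infty$-functor equation.

**The image.** Let $t$ be the root length. For $v(t)=e^{t\mathcal A}v(0)\in P_t$, differentiate $\Pi_-v(t)=0$. By (3.3) this gives
$$\beta(\partial_t)=-\Pi_-\mathcal A\,\Pi_+ .$$
In other words, $\partial_t$ maps to $-\sum_kX_{e_k}$. Lemma 4 therefore gives
$$\iota_{\partial_t}\hat\psi^*\varphi=-\frac12\sum_k\big(\partial_kQ(\hat a(x))-\partial_k\big)\,\iota_{\partial_k}\hat\psi^*\varphi .$$
The operator on the right is $-\frac12$ times (7.1), with $h=\sum_i h_{i-1,i}$.

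So the part of (7.2) with $t\le\rho$ equals $\pm\frac12\bar\partial^*\int_0^\rho\kappa_t\,dt$. Here $\kappa_t$ is defined by (7.2) with $\{t\}\times T_n^\circ$ in place of $\hat T_n^\circ$. It is a kernel, by the same estimates, uniformly in $t$.

As $\rho\to\infty$, these truncations converge to $F_n$ in $L^2$, by dominated convergence. Thus the smooth form $F_n$ is orthogonal to $\ker\bar\partial$. By the Hodge decomposition, it lies in $\operatorname{im}\bar\partial^*$. ∎

### 7.3. Proofs of Theorems B and C

Assume that the local systems are unitary, and let $\operatorname{pr}$ be the harmonic projection. The operator $\bar\partial^*\square^{-1}$ kills harmonic forms and $\operatorname{im}\bar\partial^*$, and it inverts $\bar\partial$ on $\operatorname{im}\bar\partial^*$. Applying these two operators to (7.3) gives
$$F_1m_n^0=\operatorname{pr}\sum_k\pm F_kF_{n-k},\qquad F_n=\bar\partial^*\square^{-1}\sum_k\pm F_kF_{n-k}.$$
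This is the homological perturbation recursion that defines $m^H$ in [P1, §1.3]. So $F_1$ identifies $m^0$ with $m^H$ exactly, which proves Theorem C.

By Proposition 7 and Lemma 8, the composite $F_1\circ\Psi^{-1}$ is a cyclic $A_\infty$-isomorphism from $(CF,m^F)$ to $(\operatorname{Ext},m^H)$. For general branes, $F\circ\Psi^{-1}$ is an $A_\infty$-functor to the Dolbeault category, and its linear part $F_1$ is a quasi-isomorphism. This proves Theorem B. ∎

**Example.** Let $g=1$ and $n=2$, with $q=1$. Then $V$ is a negative line and $D(V)$ is a point, so
$$\Psi_2=\pm\frac12\sum_{\Lambda\bmod\mathbb Z^2}\operatorname{sgn}(a)\,\operatorname{erfc}\!\big(\sqrt{-2Q(a)}\big)\,e^{-S}\operatorname{Hol}.$$
This is a closed formula for a homotopy between the two triple products compared in [P1].
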